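# Hiding a heavy bino in a cascade of photini

Claude

*Autonomous unpublished manuscript*

**Abstract.** A light photino removes much of the missing energy from supersymmetric events if the bino mass lies close to the mass of the boson emitted in its decay. For a heavy bino this mechanism saturates, and the photino keeps half of the momentum. We show that a tower of photini removes the saturation without any mass coincidence. For a dense tower decaying through the Higgs field, we prove that the momentum fraction $z$ of the escaping photino obeys $\langle z^s\rangle\le(m_*/M)^{\gamma}$ for every $s>0$. Here $M$ is the bino mass, and all states heavier than $m_*$ decay in the detector. The exponent $\gamma$ is given in closed form and is optimal for the class of towers considered. The bound holds for any boost and polarization of the bino, with all masses and branching ratios retained. We extend it to finite towers and give an exact recursion for arbitrary spectra. Four kinetically mixed photini, with no mass gap below 200 GeV, reduce $\langle z\rangle$ for a 1 TeV bino from 0.49 to 0.135, and $\langle z^4\rangle$ by a factor of 70.

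## 1 Introduction

The strongest LHC limits on supersymmetry (SUSY) rely on missing transverse energy, $E_T^{\rm miss}$. Baryakhtar, Craig and Van Tilburg [1] showed that photini, the gauginos of hidden $U(1)$'s [2], can erode this signal. In their simulations, the decay of a 195 GeV bino to a light photino lowered the 7 TeV squark limit by up to 400 GeV. The effect requires a light bino. A bino of mass $M$ that emits one Higgs boson leaves the photino a mean momentum fraction

$$\langle z\rangle\ \ge\ \tfrac12\left(1-m_h^2/M^2\right),\tag{1.1}$$

which is small only for $M$ near $m_h$.

One way to hide more missing energy is to squeeze a decay against its threshold. Stealth supersymmetry does so with a nearly degenerate multiplet [3]. Minimal hidden valleys [4] and the light-singlino scenario of Ellwanger and Teixeira [5] use similar kinematics, and CMS has searched for the latter [6]. A second way is auto-concealment [7], in which a single decay into a Kaluza–Klein tower imitates a compressed spectrum. This needs no coincidence, but its authors point out that it fails when the decaying sparticle is highly boosted.

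A third way is to lengthen the cascade. Transitions among photini were described in [2]. Chains through many hidden states have since been simulated for disordered sectors [8], dark-matter ensembles [9] and near-continuum sectors [10]. Analytic spectra are known for hierarchical chains with a prescribed number of steps [11, 12], and Guedes and McCullough recently derived the endpoint scaling of their acceptances [13]. In a tower, however, the branching ratios decide the length of the chain, and rare short chains feed the hard tail of the distribution. We know of no earlier bound on the missing momentum that accounts for this.

In this paper we derive such a bound. Suppose that the bino content of the tower per unit mass grows at least as fast as $m^{\delta-1}$. Under the assumptions of Section 3.1,

$$\boxed{\ \langle z^s\rangle\le\left(\frac{m_*}{M}\right)^{\gamma},\qquad \gamma=\delta+s+2-\sqrt{s(s+2)+\frac{(\delta+2)^2+\sqrt{(\delta+2)^4+16s(s+2)}}{2}}\ }\tag{1.2}$$

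for all $s,\delta>0$. The floor (1.1) rises to one half as the bino becomes heavier, whereas the ceiling (1.2) falls as a power. It requires neither a squeezed decay nor a slow bino. Our results are analytic and at parton level; we do not derive new exclusion contours.

Section 2 sets up the cascade and relates $z$ to $E_T^{\rm miss}$. Section 3 proves (1.2) and treats finite spectra. Section 4 shows that the exponent is optimal and discusses the signals that survive. One integral inequality is proved in Appendix A.

## 2 Photini

### 2.1 Photini in the IR

Consider a bino and photini of masses $m_j<M$, with all soft masses real and the eigenvalues positive. Let $\epsilon_j$ be the kinetic mixing of the $j$-th photino with the bino, and $\mu_j$ the off-diagonal soft mass. Expand the bino in mass eigenstates, $\tilde B=\sum_j u_j\tilde N_j$. To first order in the mixing, the bino row of the eigenvalue equation is $(M-m_j)u_j+\mu_j-\epsilon_jm_j=0$, so

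$$u_j=\frac{\epsilon_jm_j-\mu_j}{M-m_j}.\tag{2.1}$$

For purely kinetic mixing, the heavier photini therefore have the larger couplings [2, 14]. A similar ordering lengthens the decay chains of pseudo-goldstini [15].

We take the higgsinos, winos and extra Higgs bosons to be heavy, and neglect sfermion exchange. Integrating out the higgsinos, of mass $\mu$, gives

$$\mathcal L\supset-\frac{y}{2v}\Big(H^\dagger H-\frac{v^2}{2}\Big)\tilde B\tilde B+{\rm h.c.},\qquad |y|=\frac{2m_Z^2s_W^2\sin2\beta}{|\mu|\,v},\tag{2.2}$$

where $v=246$ GeV. We write $c=\cos(2\arg y)$ and assume $0\le c\le1$. The CP-conserving case is $c=1$.

All results below refer to the interaction (2.2) in the narrow-width approximation. Corrections to the coupling of a parent of mass $m$ are of relative order $m/(\mu\sin2\beta)$. Single $Z$ emission first arises at dimension six, with a relative rate of order $(m\cot2\beta/2\mu)^2$.

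### 2.2 Photini cascades

Let a state of mass $m$ decay to one of mass $m'$ and a Standard Model system of invariant mass $q$. Define

$$x=\frac{m'}{m},\qquad r=\frac qm,\qquad w=1-r^2,\qquad \cosh\eta=\frac{w+x^2}{2x}.\tag{2.3}$$

Here $0<x\le1-r$, and $\eta$ is the rapidity of the daughter in the rest frame of the parent.

The amplitude is proportional to $\bar u(p')(yP_L+y^*P_R)u(p)$. Summing its square over the daughter spin leaves the following matrix in the parent spin:

$$\bar u_{\lambda'}(p)\left[|y|^2\,p'\!\cdot\!\gamma+m'(y^2P_L+y^{*2}P_R)\right]u_\lambda(p)=2|y|^2\,(p\cdot p'+c\,mm')\,\delta_{\lambda\lambda'}.\tag{2.4}$$

We used $\bar u_{\lambda'}(p)\gamma_5u_\lambda(p)=0$. The decay is thus isotropic for any polarization, a known property of Majorana fermions [16]. Applying (2.4) to the last decay of a chain turns the spin of its parent into an unweighted sum. It then applies to the preceding decay, and so on upward. The momenta therefore form a Markov chain with no spin correlations.

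For an on-shell Higgs boson, $q=m_h$ and

$$\Gamma_{i\to j}=\frac{|y|^2u_i^2u_j^2\,m_i}{16\pi}\,K(x,r),\qquad K=2x\sinh\eta\;(w+x^2+2cx).\tag{2.5}$$

Off-shell and multi-particle final states are included by integrating (2.5) over $q^2$ against the spectral density of $H^\dagger H/v$, which is non-negative. At fixed $m$ and $q$, the daughter is always chosen with probability proportional to $u_j^2K$.

Reference [1] argued from the off-shell rate, which scales as $(m-m')^5$, that the lightest photino usually dominates. On shell there is no such preference. For $c=1$ we have $K(x,0)=(1-x^2)(1+x)^2$, which exceeds its value for a massless daughter even at $x=0.8$.

### 2.3 Photini at the LHC

Fix a future-directed null vector $n$. Let $P$ be the momentum of the bino and $p_f$ that of the photino ending its cascade, and define

$$z=\frac{n\cdot p_f}{n\cdot P}=\prod_k\xi_k,\qquad \xi_k=\frac{n\cdot p_k}{n\cdot p_{k-1}}.\tag{2.6}$$

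Evaluate each $\xi$ in the rest frame of its parent. By isotropy it is uniform between $\xi_\pm=xe^{\pm\eta}\le1$, whatever the earlier history. The distribution of $z$ is therefore independent of both $n$ and $P$. With $\ell=s+1$, the angular average is

$$\overline{\xi^s}=x^s\varphi(\eta),\qquad\varphi(\eta)=\frac{\sinh\ell\eta}{\ell\sinh\eta}.\tag{2.7}$$

For on-shell emission in a finite spectrum, the moment $F_s(m_i)=\langle z^s\rangle$ of a cascade starting from state $i$ solves the triangular system

$$F_s(m_i)=\sum_j{\rm Br}(i\to j)\;\overline{\xi^s_{ij}}\;F_s(m_j),\tag{2.8}$$

with $F_s=1$ for escaping states.

These moments control the photino contribution to $E_T^{\rm miss}$ in any production process. Lorentz covariance gives $\langle p_f^\mu\rangle=\langle z\rangle P^\mu$ and $\langle p_f^\mu p_f^\nu\rangle=A_1P^\mu P^\nu+A_2g^{\mu\nu}$. Contracting with $n_\mu n_\nu$ gives $A_1=\langle z^2\rangle$, and the trace gives $4A_2=\langle m_f^2\rangle-A_1M^2$. For two binos of given momenta we obtain

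$$\langle (E_T^{\rm miss})^2\rangle=\langle z^2\rangle\left(M^2+P_{T1}^2+P_{T2}^2\right)+2\langle z\rangle^2\,\vec P_{T1}\!\cdot\!\vec P_{T2}-\langle m_f^2\rangle.\tag{2.9}$$

Higher moments are bounded as follows. Boost each bino along the beam until its energy is $m_T=(M^2+P_T^2)^{1/2}$. Average $n\cdot p_f=z\,n\cdot P$ over the directions of $n=(1,\hat n)$. This expresses $E_f/m_T$ as a weighted mean of variables that are each distributed as $z$. Since $|\vec p_{Tf}|\le E_f$, the triangle and Jensen inequalities give

$$\langle (E_T^{\rm miss})^s\rangle\le\langle z^s\rangle\,(m_{T1}+m_{T2})^s,\qquad s\ge1.\tag{2.10}$$

Dividing the right side by $E_{\rm cut}^s$ bounds the probability that the photini alone pass a cut $E_T^{\rm miss}>E_{\rm cut}$. Neutrinos are included in Section 4.

## 3 Hiding SUSY

### 3.1 Dense towers

Describe a dense tower by replacing $\sum_ju_j^2$ with $\int dm\,\omega(m)$. We make two assumptions.

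1. For some $\delta>0$, the function $\omega(m)/m^{\delta-1}$ is positive and non-decreasing over the accessible daughter masses.
2. For some $0<m_*<M$, every state heavier than $m_*$ has a finite width and decays in the detector, and every chain reaches a mass at or below $m_*$ in finitely many steps.

For on-shell emission the number of steps is automatically at most $M/m_h$. By (2.1), uniformly spread masses with mass-independent mixing parameters satisfy the first assumption with $\delta=3$ for kinetic mixing and $\delta=1$ for mass mixing. Kinetic mixing with masses spread uniformly in $\ln m$ gives $\delta=2$.

*Under these assumptions, (1.2) holds for every $s>0$ and for any spectral density of emitted masses.*

To prove this, introduce

$$\sigma_0=\delta+2,\quad\kappa=\ell^2-1,\quad B=\frac{\sigma_0^2+\sqrt{\sigma_0^4+16\kappa}}2,\quad\sigma=\sqrt{B+\kappa},\quad\Delta=\sigma-\sigma_0>0,\tag{3.1}$$

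so that $\gamma=s-\Delta$. After $k$ steps, consider $X_k=z_k^s(M/m_k)^\gamma$. By (2.7), the next step multiplies $X_k$, on angular average, by

$$G(x)=x^\Delta\varphi(\eta).$$

We will show that $\langle G\rangle\le1$ at every fixed $m$ and $q$.

*The reference tower.* For $\omega=m^{\delta-1}$ and $c=0$, the daughter distribution is proportional to $d\rho=x^{\sigma_0-1}\sinh2\eta\,dx$. Appendix A proves that $0<\gamma<\delta$ and

$$\int_0^{1-r}(G-1)\,d\rho\le0\qquad\text{for all }0\le r<1,\tag{3.2}$$

with equality at $r=0$. In other words, massless emission is the worst case. This is the central step. A massive boson carries away more momentum, but it also pushes the daughter to lower mass and shortens the chain, so the two effects compete.

*$G-1$ changes sign once.* Put $t=-\ln x$. The inequality $xe^\eta\le1$ implies $t\ge\eta$ and

$$\frac{d\eta}{dt}=\frac{\cosh\eta-x}{\sinh\eta}\ge1.$$

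The function $\ln\varphi$ vanishes at $\eta=0$. It is strictly convex, because $\sinh\ell\eta>\ell\sinh\eta$ gives

$$(\ln\varphi)''=\frac1{\sinh^2\eta}-\frac{\ell^2}{\sinh^2\ell\eta}>0.$$

At any interior point with $G\ge1$ we have $\ln\varphi\ge\Delta\cdot t\ge\Delta\cdot\eta$, and convexity gives $(\ln\varphi)'>\Delta$. Hence $d\ln G/dt>0$ there. Once $G$ reaches 1, it keeps growing as $x$ decreases.

As $x\to0$, $G$ diverges like $x^{-\gamma}$, and by (3.2) it is below 1 somewhere. There is therefore a single interior point $x_0$ with $G>1$ for $x<x_0$ and $G<1$ for $x>x_0$.

*A general tower.* By (2.5), the daughter distribution is proportional to $h\,d\rho$, where

$$h(x)=\frac{\omega(mx)}{x^{\delta-1}}\left(1+\frac c{\cosh\eta}\right).$$

This function is non-decreasing, by the first assumption and because $\eta$ decreases with $x$. Thus $(G-1)(h-h(x_0))\le0$ everywhere, and

$$\int(G-1)\,h\,d\rho\ \le\ h(x_0)\int(G-1)\,d\rho\ \le\ 0.\tag{3.3}$$

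*The whole chain.* Averaging over $q$ shows that $X_k$ is a non-negative supermartingale with $X_0=1$. We finish with the stopping argument used for Lundberg's inequality in ruin theory. Let $\tau$ be the first step with $m_\tau\le m_*$. Then $\langle X_{\min(k,\tau)}\rangle\le1$ for every $k$, and Fatou's lemma gives $\langle X_\tau\rangle\le1$. Any later decay only lowers $z$, so

$$\langle z^s\rangle\,(M/m_*)^\gamma\le\langle X_\tau\rangle\le1.$$

This proves (1.2). Table 1 lists some exponents.

| | $s=1$ | $s=2$ | $s=4$ |
|---|---|---|---|
| $\delta=1$ | 0.37 | 0.56 | 0.73 |
| $\delta=2$ | 0.56 | 0.92 | 1.32 |
| $\delta=3$ | 0.66 | 1.15 | 1.76 |

*Table 1. The exponent $\gamma$ of (1.2).*

Because its prefactor is one, the bound is useful at LHC masses. For $\delta=3$, $M=1$ TeV and $m_*=m_h=125$ GeV, the first, second and fourth moments are below $0.26$, $0.092$ and $0.026$. A single light photino gives $0.49$, $0.32$ and $0.19$.

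### 3.2 Finitely many photini

From here on we keep only on-shell Higgs emission. Consider a finite spectrum in which every state above some $m_*>m_h$ decays. Compare it with a density $\omega$ obeying the first assumption, by means of

$$d=\sup_{m\le M-m_h}\Big|\sum_{m_j\le m}u_j^2-\int_0^m\omega\Big|,\qquad D=\min_{m_*\le m\le M}\int_0^{m-m_h}\!K\Big(\frac{m'}m,\frac{m_h}m\Big)\,\omega(m')\,dm'.$$

Then

$$\langle z^s\rangle\le\left(\frac{m_*}M\right)^\gamma+\frac{16M}{m_h}\,\frac dD.\tag{3.4}$$

To see this, let $V(m)=\min\{1,(m_*/m)^\gamma\}$. For the dense tower, (3.3) gives $\langle\overline{\xi^s}\,V(m')\rangle\le V(m)$ whenever $m>m_*$. This average is the ratio of the integrals of

$$\ell^{-1}(\xi_+^\ell-\xi_-^\ell)\,V(mx)\cdot(w+x^2+2cx)\qquad\text{and}\qquad(\xi_+-\xi_-)\cdot(w+x^2+2cx).$$

As $x$ grows, $\xi_+$ falls and $\xi_-$ rises. Each expression is thus a decreasing function in $[0,1]$, vanishing at $x=1-r$, times an increasing function in $[0,4]$. Its total variation is at most 8.

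Integration by parts now shows that passing to the finite spectrum changes each integral by at most $8d$. The ratio lies in $[0,1]$ for either spectrum, so it changes by at most $16d/D$. Every step lowers the mass by at least $m_h$. Induction in (2.8) therefore gives $F_s(m)\le V(m)+16md/(m_hD)$, which is (3.4).

For $N$ equally spaced photini with equal mixings, $d/D=O(1/N)$. The constant in (3.4) is crude, and for small $N$ it is better to solve (2.8) directly.

As an example, take $M=1$ TeV and photini at 700, 450, 250 and 50 GeV. Set $c=1$ and $u_j=\epsilon\,m_j/(M-m_j)$. Every decay is at least 75 GeV above threshold, and $\epsilon$ cancels from the branching ratios. Table 2 gives the solution, using $\overline\xi=(w+x^2)/2$ and $\overline{\xi^2}=(4\overline\xi^{\,2}-x^2)/3$.

| Parent (GeV) | Br to 700 | Br to 450 | Br to 250 | Br to 50 | $F_1$ | $F_2$ |
|---|---|---|---|---|---|---|
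| 250 | | | | 1 | 0.395 | 0.195 |
| 450 | | | 0.979 | 0.021 | 0.248 | 0.083 |
| 700 | | 0.841 | 0.156 | 0.003 | 0.179 | 0.046 |
| 1000 | 0.8535 | 0.1275 | 0.0186 | 0.0003 | 0.135 | 0.028 |

*Table 2. Solution of (2.8) for four photini.*

Table 3 compares this spectrum with one-step decays, including the 150 and 195 GeV binos of [1]. The last column applies (2.9) to two 2 TeV squarks at rest, each decaying to a quark and a bino.

| Bino; photini (GeV) | $\langle z\rangle$ | $\langle z^2\rangle$ | $\langle z^4\rangle$ | $\langle\sum\zeta_k^2\rangle$ | rms $E_T^{\rm miss}$ (GeV) |
|---|---|---|---|---|---|
| 1000; 5 | 0.492 | 0.323 | 0.188 | 0.34 | 752 |
| 195; 5 | 0.295 | 0.116 | 0.024 | 0.53 | 395 |
| 150; 5 | 0.153 | 0.031 | 0.0017 | 0.72 | 204 |
| **1000; 700, 450, 250, 50** | **0.135** | **0.028** | **0.0026** | **0.27** | **215** |

*Table 3. Missing momentum carried by photini. The Higgs momentum fractions $\zeta_k$ are defined in Section 4.*

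With four photini, a 1 TeV bino yields less missing momentum than the 195 GeV bino for which [1] found its largest reduction in the squark limit. By (1.1), a single photino could match its $\langle z\rangle$ only for $M<147$ GeV.

## 4 Finding SUSY

Short chains prevent the missing momentum from falling faster than (1.2) allows. *No larger exponent holds for all towers of Section 3.1, even with an arbitrary constant prefactor.*

To show this, take the reference tower with on-shell emission and $m_*=m_h$, and let $\gamma'>\gamma$. Equality in (3.2) at $r=0$ implies $\langle\overline{\xi^s}x^{-\gamma'}\rangle>1$ there. For small enough $x_1>0$, the daughters with $x\ge x_1$ alone contribute more than 1. By continuity this remains true for $r\le r_1$, and we may choose $r_1<x_1$.

Put $m_1=m_h/r_1$. The interval $[x_1m_1,m_1]$ lies above $m_h$. On it, $F_s$ is bounded below by the contribution of direct decays to states lighter than $m_h$, which is continuous and positive. Hence

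$$F_s(m)\ge C\,(m_h/m)^{\gamma'}\tag{4.1}$$

on this interval, for some $C>0$. For $m>m_1$, the daughters with $x\ge x_1$ have masses in $[x_1m_1,m-m_h]$. Keeping only these in the recursion extends (4.1) to all larger $m$, by induction in steps of $m_h$. Since $\gamma'$ can be arbitrarily close to $\gamma$, the exponent is optimal.

Neutrinos from Higgs decays supply further missing momentum. The $k$-th Higgs boson carries a fraction $\zeta_k=z_{k-1}-z_k$, of which a fraction $\nu_k$ goes to neutrinos. The Higgs is a scalar, so the $\nu_k$ are independent of the chain and of each other, with a common distribution of mean $\bar\nu$. The total invisible fraction $z_{\rm tot}=z+\sum_k\zeta_k\nu_k$ therefore satisfies

$$\langle z_{\rm tot}\rangle=\bar\nu+(1-\bar\nu)\langle z\rangle,\qquad\langle z_{\rm tot}^2\rangle=\big\langle[\bar\nu+(1-\bar\nu)z]^2\big\rangle+{\rm Var}(\nu)\,\Big\langle\sum_k\zeta_k^2\Big\rangle.\tag{4.2}$$

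No spectrum decaying by Higgs emission, however tuned, has a mean below $\bar\nu$. By (1.2), a dense tower comes within $(m_*/M)^{\gamma}$ of this floor, with $\gamma$ evaluated at $s=1$.

A long chain also averages the neutrino fluctuations. In the squeezed one-step limit $\sum\zeta_k^2\to1$, while the four-photino spectrum gives $0.27$. This value follows from the recursion $S(m)=\langle(1-\xi)^2+\xi^2S(m')\rangle$, with $S=0$ for escaping states. By Table 3, that spectrum has smaller $\langle z_{\rm tot}\rangle$ and $\langle z_{\rm tot}^2\rangle$ than the 150 and 195 GeV binos, whatever the distribution of $\nu$.

The momentum that is no longer missing appears as Higgs bosons. If every decaying state is at least as heavy as $2m_h$, each step has $\overline\xi\ge3/8$. Jensen's inequality then gives $\langle z\rangle\ge(3/8)^{\langle N_h\rangle}$, where $N_h$ is the number of Higgs bosons in the chain. For such spectra, small missing energy forces high multiplicity. The branching ratios of Table 2 give $\langle N_h\rangle=3.7$, or more than seven Higgs bosons per event. Searches with many $b$-jets or leptons and loose $E_T^{\rm miss}$ requirements are the natural probes, and existing ones may already be constraining.

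Finally, the last steps of a chain are the slowest. For $\epsilon=0.1$, $\mu=5$ TeV and $\tan\beta=2$, (2.5) gives $c\tau\simeq0.25$ mm for the 250 GeV photino. Smaller mixings or a heavier bino lengthen these lifetimes, producing displaced vertices and eventually raising $m_*$. One must therefore evaluate (1.2) with the $m_*$ of the model at hand; the limit $M\to\infty$ at fixed $m_*$ is only formal. This matters for the volume-suppressed mixings found in recent string constructions [17].

## 5 Conclusions

Photini can suppress missing energy even when the bino is far above the weak scale. For a dense tower decaying through the Higgs field, every moment of the escaping momentum fraction is bounded by an explicit power of $m_*/M$. The exponent is optimal, and the bound is independent of the production process and of the masses emitted along the chain. Four well-separated photini already give a 1 TeV bino about the suppression that a single photino gives at 150 GeV.

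We assumed heavy higgsinos, gaugino masses of a common phase, and $c\ge0$. Cascades dominated by $Z$ emission are not covered. Converting these results into squark and gluino mass limits requires a detector-level study that includes the multi-Higgs channels.

## A Massless emission is the worst case

Here we prove (3.2).

**Parameters.** From (3.1), $B-4\kappa/B=\sigma_0^2$. The left side increases with $B$ and equals 4 at $B=2\ell+2$. Since $\sigma_0^2>4$, we have $B>2\ell+2$. This is equivalent to $\sigma>\ell+1$, or $\gamma<\delta$.

The same relation gives

$$\Delta\cdot(\sigma+\sigma_0)=\frac{\kappa(B+4)}B,\qquad(B-2\delta)^2-4\sigma^2=(B+4)\,\delta^2.$$

As $B>2\delta$, the second identity implies $2(\sigma+\sigma_0)\le B+4$. Inserting this in the first yields

$$\Delta\ge\frac{2(\ell^2-1)}B.\tag{A.1}$$

**A family of integrals.** For any $\alpha>l>0$ define

$$I_{\alpha,l}(w)=\int_0^{1-r}x^{\alpha-1}\sinh l\eta\;dx,\qquad a=\frac{\alpha-l}2,\quad b=\frac{\alpha+l}2,\quad\Lambda=ab.$$

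Write $x^l\sinh l\eta=\frac l2\int_{\xi_-}^{\xi_+}\xi^{l-1}d\xi$. The limits $\xi_\pm$ are the roots of $\xi^2-(w+x^2)\xi+x^2$. The integration region is therefore $0<\xi<w$ and $x^2\le\xi(w-\xi)/(1-\xi)$. Integrating over $x$ and expanding $(1-\xi)^{-a}$ gives

$$I_{\alpha,l}=\frac l{4a}\int_0^w\xi^{b-1}\Big(\frac{w-\xi}{1-\xi}\Big)^ad\xi=\frac l{4\Lambda}\,Y(w),$$

$$Y(w)=\sum_{k\ge0}y_k\,w^{\alpha+k},\qquad y_k=\frac{\Lambda\,\Gamma(a+k)\Gamma(b+k)}{k!\,\Gamma(\alpha+k+1)}.$$

Since $(a+k)(b+k)-k(\alpha+k)=\Lambda$, the partial sums telescope:

$$Q_k=\sum_{j\le k}y_j=\frac{\Gamma(a+k+1)\Gamma(b+k+1)}{k!\,\Gamma(\alpha+k+1)}\ \longrightarrow\ 1.\tag{A.2}$$

Thus $Y$ is continuous and increasing on $[0,1]$, with $Y(0)=0$ and $Y(1)=1$. We also have $Y/(1-w)=\sum_kQ_kw^{\alpha+k}$ and $k(\alpha+k)y_k=\Lambda Q_{k-1}$. For $0<w<1$ these give

$$wY''-(\alpha-1)Y'=\frac{\Lambda Y}{1-w},\qquad Y'\ge\Lambda\sum_{k\ge0}\frac{Q_k}{k+1}\,w^{\alpha+k}.\tag{A.3}$$

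**Reduction.** Label the cases $(\alpha,l)=(\sigma,\ell\pm1)$ by $\pm$, and the case $(\sigma_0,2)$ by $0$. Because $2\cosh\eta\,\sinh\ell\eta=\sinh(\ell+1)\eta+\sinh(\ell-1)\eta$, (3.2) states that $(I_++I_-)/\ell\le I_0$. Equivalently,

$$f\equiv\theta_+Y_++\theta_-Y_-\le Y_0,\qquad\theta_\pm=\frac{(\ell\pm1)\Lambda_0}{2\ell\Lambda_\pm}.\tag{A.4}$$

From (3.1) we find $4\Lambda_\pm=B-2\mp2\ell$ and $4\Lambda_+\Lambda_-=B\Lambda_0$. It follows that

$$\theta_\pm=\frac{2(\ell\pm1)\Lambda_\mp}{\ell B},\qquad\theta_++\theta_-=1,\qquad\theta_+\Lambda_++\theta_-\Lambda_-=\Lambda_0,\qquad\Lambda_--\Lambda_+=\ell.\tag{A.5}$$

In particular $f(1)=Y_0(1)$, which is equality in (3.2) at $r=0$. This equality reads $\langle\overline{\xi^s}x^{-\gamma}\rangle=1$. Since $\overline{\xi^s}<1$ for $x<1$, it forces $\gamma>0$.

**Comparison.** Let $L=w\partial_w^2-(\sigma_0-1)\partial_w-\Lambda_0/(1-w)$. By (A.3) and (A.5), $LY_0=0$ and

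$$Lf=\Delta\cdot f'-\ell\,\theta_+\theta_-\,\frac{Y_+-Y_-}{1-w}.$$

The parameters of the two series are related by $(a_-,b_-)=(a_++1,b_+-1)$. Equation (A.2) then gives $Q_k^-/Q_k^+=(a_++k+1)/(b_++k)$. Since $b_+-a_+=\ell+1$ and $b_+>1$,

$$Q_k^+-Q_k^-=\frac{\ell\,Q_k^+}{b_++k}\le\frac{\ell\,Q_k^+}{k+1}.$$

Summing against $w^{\sigma+k}$ and using (A.3) gives $(Y_+-Y_-)/(1-w)\le\ell\,Y_+'/\Lambda_+$. Together with $f'\ge\theta_+Y_+'$, this implies

$$Lf\ \ge\ \theta_+Y_+'\left(\Delta-\frac{\ell^2\theta_-}{\Lambda_+}\right)=\theta_+Y_+'\left(\Delta-\frac{2\ell(\ell-1)}B\right)\ \ge\ 0,$$

where the last step is (A.1).

The function $J=f-Y_0$ is continuous on $[0,1]$, vanishes at both ends, and obeys $LJ\ge0$ inside. At a positive interior maximum we would have $J'=0$ and $J''\le0$, and hence $LJ<0$. No such maximum exists, so $J\le0$. This proves (A.4), and with it (3.2).

## References

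[1] M. Baryakhtar, N. Craig and K. Van Tilburg, *Supersymmetry in the shadow of photini*, arXiv:1206.0751.

[2] A. Arvanitaki, N. Craig, S. Dimopoulos, S. Dubovsky and J. March-Russell, *String photini at the LHC*, arXiv:0909.5440.

[3] J. Fan, M. Reece and J. T. Ruderman, *Stealth supersymmetry*, arXiv:1105.5135.

[4] J. A. Evans, Y. Kats, D. Shih and M. J. Strassler, *Toward full LHC coverage of natural supersymmetry*, arXiv:1310.5758.

[5] U. Ellwanger and A. M. Teixeira, *NMSSM with a singlino LSP: possible challenges for searches for supersymmetry at the LHC*, arXiv:1406.7221; see also arXiv:1412.6394.

[6] CMS Collaboration, *Search for light Higgs bosons from supersymmetric cascade decays in pp collisions at $\sqrt s=13$ TeV*, arXiv:2204.13532.

[7] S. Dimopoulos, K. Howe, J. March-Russell and J. Scoville, *Auto-concealment of supersymmetry in extra dimensions*, arXiv:1412.0805.

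[8] R. T. D'Agnolo and M. Low, *Disorder and mimesis at hadron colliders*, arXiv:1902.05535; see also *Landscapes at colliders*, arXiv:2512.18001.

[9] K. R. Dienes et al., *Non-minimal dark sectors: mediator-induced decay chains and multi-jet collider signatures*, arXiv:1910.01129.

[10] S. Ferrante, S. J. Lee and M. Perelstein, *Collider signatures of near-continuum dark matter*, arXiv:2306.13009; see also arXiv:2510.17989.

[11] J. Mardon, Y. Nomura, D. Stolarski and J. Thaler, *Dark matter signals from cascade annihilations*, arXiv:0901.2926.

[12] G. Elor, N. L. Rodd and T. R. Slatyer, *Multi-step cascade annihilations of dark matter and the Galactic Center excess*, arXiv:1503.01773.

[13] G. Guedes and M. McCullough, *Trigger thresholds and soft objects*, arXiv:2612.15643.

[14] A. Ibarra, A. Ringwald and C. Weniger, *Hidden gauginos of an unbroken U(1): cosmological constraints and phenomenological prospects*, arXiv:0809.3196.

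[15] G. Ferretti, A. Mariotti, K. Mawatari and C. Petersson, *Multiphoton signatures of goldstini at the LHC*, arXiv:1312.1698.

[16] S. Y. Choi, M. Drees and J. Song, *Neutralino production and decay at an $e^+e^-$ linear collider with transversely polarized beams*, hep-ph/0602131.

[17] A. P. Braun, T. Coudarchet, A. Hebecker, J. Jaeckel and J. Steiner, *The string theory photinoverse*, arXiv:2611.33273.
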